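\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\Qb}{\overline{\bb Q}}
\newcommand{\hh}{\hat h}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{setup}[definition]{Setup}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\title{A Silverman--Tate theorem over bases of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma$ be a section of an abelian scheme whose base, of any dimension, is generically finite over an abelian variety. We prove that the N\'eron--Tate height of $\sigma$ at rational points is asymptotic to a quadratic form, computed from N\'eron models in codimension one. No N\'eron model over a compactification is required. We deduce that the torsion values of $\sigma$ at rational points have bounded order and that its other values have height bounded away from zero. For rational points on such bases this proves Holmes's conjecture on the sparsity of small points. We also prove a Manin--Mumford theorem for the union of all rational fibres, with no restriction on dimensions.
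\end{abstract}

\tableofcontents

\section{Introduction}

Let $A/U$ be an abelian scheme over a number field $K$, and let $\sigma$ be a section. When $U$ is a curve, Silverman and Tate \cite{Sil83,Tat} showed that $\hh(\sigma(x))$ is asymptotic to a constant multiple of the height of $x$. The constant is the degree of a line bundle obtained from the N\'eron model of $A$.

In higher dimension N\'eron models usually exist only outside codimension two. For jacobians, Holmes \cite{Hol14} constructed the universal base change $\widetilde{\mathcal M}_{g,n}\to\overline{\mathcal M}_{g,n}$ over which one exists, and it is in general not proper. As a result $\hh(\sigma(x))$ differs from a Weil height by an error term, the \emph{height jump}, which can have the same size as the main term. Holmes conjectured that the points of bounded degree where a section of infinite order has sufficiently small height are nevertheless not Zariski dense \cite{Hol16}. He showed that this implies the uniform boundedness conjecture for torsion on abelian varieties, and proved cases of it in which a N\'eron model exists.

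We show that at rational points the height jump is of lower order, for every abelian scheme and every section, provided that the base has maximal Albanese dimension.

\subsection{Statements of main results}

Varieties are integral and quasi-projective over $\Qb$, and points are $\Qb$-points. On a projective variety $X$ we write $h_X\ge1$ for an ample height. Throughout, $B$ is an abelian variety and $\Gamma\subseteq B(\Qb)$ is a subgroup of finite rank. For $c\in\on{NS}(B)_{\bb R}$ we write $\hh_c$ for the associated N\'eron--Tate quadratic form. Given $f\colon X\to B$, we set $X_\Gamma=f^{-1}(\Gamma)$.

\begin{definition}
Let $X$ be projective. A real function $u$ on the points of a dense open of $X$ is \emph{negligible} if for every $\epsilon>0$ there are a dense open $X^\circ$ and a constant $C$ such that $|u|\le\epsilon h_X+C$ on $X^\circ\cap X_\Gamma$.
\end{definition}

Let $X$ be smooth and projective, $U\subseteq X$ a dense open, $A/U$ an abelian scheme, and $L$ a symmetric, rigidified, relatively ample line bundle on $A$. For $\sigma\in A(U)$, the N\'eron models at the codimension one points of $X$ extend $\sigma^*L$ to a $\bb Q$-line bundle $\Theta(\sigma)$ on $X$; see Definition \ref{def:theta}.

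\begin{theorem}\label{thm:main}
Let $f\colon X\to B$ be surjective and generically finite, and put $[\sigma]=f_*\Theta(\sigma)/\deg f\in\on{NS}(B)_{\bb Q}$. Then
\[
x\longmapsto \hh_L(\sigma(x))-\hh_{[\sigma]}(f(x))
\]
is negligible.
\end{theorem}

Assuming $f$ surjective loses nothing. By the Mordell--Lang theorem \cite{Fal94,Hin}, if $X_\Gamma$ is dense then $f(X)$ is a translate of an abelian subvariety.

\begin{setup}\label{setup:sigma}
$U$ is a variety and $f\colon U\to B$ is a quasi-finite morphism, both defined over a number field $K$, and $A/U$ is an abelian scheme with a line bundle $L$ as above. We fix $D\ge1$ and write $\Sigma$ for the set of points of $U_\Gamma$ of degree at most $D$ over $K$.
\end{setup}

By the Mordell--Weil theorem we can choose $\Gamma$ so that $\Sigma$ contains all of $U(K)$.

\begin{theorem}\label{thm:sections}
In Setup \ref{setup:sigma}, let $\sigma\in A(U)$.
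\begin{enumerate}
\item The torsion points among the $\sigma(x)$, $x\in\Sigma$, have bounded order.
\item For every $C$, the function $\hh_L(\sigma(x))$ takes only finitely many values in $[0,C]$ on $\Sigma$.
\end{enumerate}
In particular, if $\sigma$ has infinite order then $\{x\in\Sigma:\hh_L(\sigma(x))\le\epsilon\}$ is not Zariski dense for small $\epsilon>0$.
\end{theorem}

Corollary \ref{cor:inj} gives the corresponding injectivity of specialisation. The next result replaces the section by any subvariety. Its torsion points may have arbitrarily large degree.

\begin{theorem}\label{thm:MM}
In Setup \ref{setup:sigma}, let $Z\subseteq A$ be a closed subvariety dominating $U$. Suppose that the torsion points on the fibres $Z_x$, $x\in\Sigma$, are Zariski dense in $Z$. Then every component of the geometric generic fibre of $Z$ is a torsion translate of an abelian subvariety.
\end{theorem}

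For example, take a family of non-hyperelliptic curves $C_x$ over $U$. Then a single integer kills every torsion class $p-q$ with $p,q\in C_x(\Qb)$ and $x\in U(K)$ (Corollary \ref{cor:DR}).

We do not prove Holmes's conjecture in full, nor the uniform boundedness conjecture. The method needs the map to $B$, and it sees only points above $\Gamma$. The constants are not effective.

\subsection{Comparison to earlier work}

Masser \cite{Mas} showed over any base that the points where specialisation fails to be injective are sparse in a counting sense. This does not exclude their being Zariski dense. Non-density has been obtained in two other ways.

\begin{enumerate}
\item Holmes \cite{Hol16} assumes that a N\'eron model exists over a compactification, together with a condition on the base such as Picard rank one.
\item The height inequality of Dimitrov, Gao and Habegger \cite{DGH} and the specialisation theorem of Ge \cite{Ge} apply to non-degenerate subvarieties. Their dimension is at most the relative dimension $g$ of $A$. The relative Manin--Mumford theorem \cite{GH} gives non-density of torsion in dimension less than $g$.
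\end{enumerate}

The results in (2) concern all algebraic points, so they need a bound on the dimension: above dimension $g$ the torsion points are typically dense and of unbounded height. Our theorems cover that range, at the price of the hypothesis on the base. Dill \cite{Dil} obtained the conclusion of Theorem \ref{thm:MM} for fibres in one isogeny class.

The proof uses the divisors of Vojta \cite{Voj} and Faltings \cite{Fal91}, and Faltings' product theorem. Describing sections through a globally generated complement follows R\'emond \cite{Rem}. Combining the Betti form with Siu's inequality is an idea of \cite{DGH}.

The main intermediate result is Theorem \ref{thm:cover}, on heights on a generically finite cover of $B$. For curves it is the classical quasi-equivalence of heights (compare \cite{Bom}). For blowups of $B$ it is the gcd inequality that Silverman \cite{Sil05} derived from Vojta's conjecture. That inequality was recently proved for abelian surfaces in \cite{Surf}, and over function fields by G.~Gao \cite{Gao}. Here we need covers of arbitrary degree.

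\subsection{Outline of the paper}

Section \ref{sec:pos} states a geometric criterion for a height to be almost non-negative on $X_\Gamma$, and Section \ref{sec:proof} proves it. In Section \ref{sec:cover} we verify the criterion on covers of $B$. Theorems \ref{thm:main} and \ref{thm:sections} follow in Section \ref{sec:neron}. In Section \ref{sec:MM} we verify the criterion a second time, using the Betti form, and prove Theorem \ref{thm:MM}. Section \ref{sec:ex} gives examples, and Section \ref{sec:DR} treats the universal jacobian.

\section{Definition and basic properties of $f$-positive divisors}\label{sec:pos}

Fix a symmetric very ample divisor $H_B$ on $B$ and write $|b|^2=\hh_{H_B}(b)$. This defines a norm on $\Gamma\otimes\bb R$. We write $h$ for the Weil height of a point of projective space, or of the coefficient vector of a polynomial. On a dense open, an ample height is bounded by a multiple of the height of any big divisor, plus a constant. In particular negligibility is a birational notion.

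Let $X$ be smooth and projective of dimension $n$, and let $f\colon X\to B$ be any morphism. Let $f_i$ and $E^{(i)}$ denote the pullbacks of $f$ and of a $\bb Q$-divisor $E$ from the $i$th factor of $X^m$. For $a\in\bb Z_{>0}^m$ set
\[
M_a=\sum_{i<j}(a_if_i-a_jf_j)^*H_B,\qquad E_a=\sum_i a_i^2E^{(i)}.
\]
We write $\mathbf 1=(1,\dots,1)$.

\begin{definition}
$E$ is \emph{$f$-positive} if there are integers $m\ge2$ and $\lambda\ge1$ such that $\lambda M_a+E_a$ is pseudo-effective for every $a\in\bb Z_{>0}^m$.
\end{definition}

This property is preserved by pullback along surjections of smooth projective varieties.

\begin{theorem}\label{thm:criterion}
Let $E$ be $f$-positive and $\epsilon>0$. There are a dense open $X^\circ$ and a constant $C$ such that $h_E\ge-\epsilon h_X-C$ on $X^\circ\cap X_\Gamma$.
\end{theorem}

To check $f$-positivity we use Siu's inequality \cite[2.2.15, 2.2.33]{Laz}: for nef classes $P,P'$ on a projective variety of dimension $\nu$, one has $\on{vol}(P-P')\ge P^\nu-\nu P^{\nu-1}P'$. The following standard lemma removes the dependence on $a$.

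\begin{lemma}\label{lem:homog}
Consider an intersection number of $mn$ classes on $X^m$, each equal to $M_a$ or of the form $a_i^2E^{(i)}$ for some $i$ and $E$. It equals $\prod a_i^{2n}$ times its value at $a=\mathbf 1$.
\end{lemma}
\begin{proof}
Multiplying $H^r$ of the $i$th factor by $a_i^r$ defines a ring automorphism of $H^*(X(\bb C)^m,\bb Q)$. It sends $E^{(i)}$ to $a_i^2E^{(i)}$. It sends $M_{\mathbf 1}$ to $M_a$, since the cross terms lie in $H^1\otimes H^1$. It multiplies the top degree by $\prod a_i^{2n}$.
\end{proof}

\section{Proof of the positivity criterion}\label{sec:proof}

Call a sequence of points \emph{generic} if each proper closed subset contains only finitely many of its terms. Suppose Theorem \ref{thm:criterion} fails. Since $X$ has countably many closed subsets, there is a generic sequence $x_k\in X_\Gamma$ with
\[
h_X(x_k)\to\infty,\qquad h_E(x_k)\le-\epsilon h_X(x_k).
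\]
We will reach a contradiction.

\subsection{Slow fibrations}

\begin{definition}
A \emph{slow fibration} consists of:
\begin{enumerate}
\item a surjection $V\to X$ with $V$ smooth and projective;
\item a generic sequence $v_k\in V$ lifting a subsequence of $(x_k)$, with $h_V(v_k)=O(h_X(x_k))$;
\item a surjection $p\colon V\to T$ to a projective variety, with $h_T(p(v_k))=o(h_X(x_k))$.
\end{enumerate}
\end{definition}

One exists, with $V=X$ and $T$ a point. Choose one with $d=\dim V-\dim T$ minimal. Then $d\ge1$, since otherwise $h_X(x_k)\ll h_V(v_k)\ll h_T(p(v_k))$. By Stein factorisation we may assume that $p$ has connected fibres. We now replace $X$ by $V$ and $x_k$ by $v_k$.

\begin{setup}\label{setup:proof}
Write $\eta_k=h_X(x_k)$.
\begin{enumerate}
\item Since $|f(x_k)|^2\ll\eta_k$, we may pass to a subsequence for which $f(x_k)/\sqrt{\eta_k}$ converges in $\Gamma\otimes\bb R$.
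\item Fix a very ample $H_0$. Replace $E$ by $qE+H_0$ and $\lambda$ by $q\lambda$, with $q$ large and divisible. Then $E$ is integral, $h_E(x_k)\le-\eta_k$ for large $k$, and $\lambda M_a+E_a-(H_0)_a$ is pseudo-effective for all $a$.
\item Choose a very ample $H'$ such that $H=H'+E+2\lambda(m-1)f^*H_B$ is very ample. Let $W=(W_0,\dots,W_l)$ be a general basis of its sections, and put $z=(W_0:\dots:W_d)$.
\item Choose a smooth affine open $T^\circ\subseteq T$ over which $p$ is smooth and $z$ is a finite morphism $Y_t\to\bb P^d$ on each fibre $Y_t$.
\item Each $W_j$ is integral over $\Qb(T)[W_0,\dots,W_d]$. Let $P_j$ be its minimal polynomial, which is monic and homogeneous. Shrink $T^\circ$ so that the coefficients of the $P_j$ are regular on it.
\item Let $X^\circ\subseteq p^{-1}T^\circ$ be the dense open where $W_0$ and the $P_j'(W_j)$ do not vanish.
\end{enumerate}
\end{setup}

Implied constants below depend only on this setup. Sums over places carry the usual normalising weights, and $\|\cdot\|_v$ is the maximum norm.

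\begin{lemma}\label{lem:minimal}
There is no subsequence along which $z(x_k)$ is a zero of a nonzero form $Q_k$ of bounded degree with $h(Q_k)=o(\eta_k)$.
\end{lemma}
\begin{proof}
Suppose there is. We may assume that the $Q_k$ have the same degree, so that they are points of one projective space $\bb P^r$. Passing to a further subsequence, $(x_k,Q_k)$ is generic in a closed subvariety $V\subseteq X\times\bb P^r$, which surjects onto $X$. The relation $Q(z(x))=0$ holds on $V$. So the fibres of $V\to T\times\bb P^r$ above $T^\circ$ have dimension less than $d$. A resolution of $V$ then gives a slow fibration contradicting the choice of $d$.
\end{proof}

\subsection{The auxiliary polynomial}

Bounding the roots of the monic polynomials $P_j$ gives, for $t\in T^\circ$, numbers $\Lambda_v(t)\ge1$ such that
\begin{equation}\label{eq:roots}
\|W(y)\|_v\le\Lambda_v(t)\,\|(W_0,\dots,W_d)(y)\|_v\quad(y\in Y_t(\bb C_v)),\qquad\sum_v\log\Lambda_v(t)\ll h_T(t).
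\end{equation}
Put $y_j=W_j/W_0$. At $x\in X^\circ$ the functions $w_j=y_j-y_j(x)$, $1\le j\le d$, are local coordinates on the fibre of $p$. We need a form of Eisenstein's theorem.

\begin{lemma}\label{lem:eisenstein}
For $x\in X^\circ$ there are $A_v\ge1$ with $\sum_v\log A_v\ll h_X(x)$ and the following property. The coefficient of $w^\kappa$ in a monomial of degree at most $e$ in the $y_j$ has absolute value at most
\[
(c_v\|y(x)\|_v)^eA_v^{|\kappa|}.
\]
Here $c_v=1$ at finite places and $c_v=1+2^d$ at infinite places.
\end{lemma}
\begin{proof}
Write $y_j=y_j(x)+u(w)$. After division by the value of the derivative at $x$, the equation $P_j=0$ becomes
\[
u=\sum_{2|\alpha|+b\ge2}q_{\alpha b}(x)\,w^\alpha u^b,
\]
with finitely many fixed regular functions $q_{\alpha b}$ on $X^\circ$. Let $R=\max(1,|q_{\alpha b}(x)|_v)$. Rescale $u$ by a factor of absolute value $R$, and $w$ by one of absolute value $R^2$. All coefficients of the equation then have absolute value at most $1$.

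At a finite place, solving recursively gives $|u_\kappa|_v\le R^{2|\kappa|}$. At an infinite place, comparison with the equation whose coefficients are all $1$ gives $|u_\kappa|_v\le(cR^2)^{|\kappa|}$ with $c$ fixed. In that case $|u|\le2^d$ on the polydisc of radius $1/(2cR^2)$. The bound for monomials follows from the ultrametric inequality and from Cauchy's inequality respectively.
\end{proof}

Let $F$ be a form of multidegree $(\ell_1,\dots,\ell_m)$ on $(\bb P^d)^m$. Its \emph{index} at a point is the least value of $\sum|\kappa_i|/\ell_i$ over the nonzero terms of its Taylor expansion there.

\begin{proposition}\label{prop:aux}
Let $\xi=(\xi_1,\dots,\xi_m)\in(X^\circ)^m$ and $a\in\bb Z_{>0}^m$. Set
\[
\alpha=\sum_ia_i^2h_T(p(\xi_i)),\qquad\gamma=\max_ia_i^2h_X(\xi_i).
\]
There are an integer $\ell\ge1$ and a nonzero form $F$ of multidegree $(\ell a_i^2)_i$ with $h(F)\ll\ell\alpha$, whose index $\iota$ at $z(\xi)$ satisfies
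\[
\lambda\sum_{i<j}|a_if(\xi_i)-a_jf(\xi_j)|^2+\sum_ia_i^2h_E(\xi_i)\ \ge\ -C(\alpha+\iota\gamma).
\]
The constant $C$ is independent of $\xi$ and $a$.
\end{proposition}
\begin{proof}
\emph{Step 1: a globally generated complement.} Put
\[
R_a=\lambda\sum_{i<j}(a_if_i+a_jf_j)^*H_B+H'_a.
\]
The parallelogram law gives $H_a-R_a\sim\lambda M_a+E_a$. Embed $B$ by $\lambda H_B$ and $X$ by $H'$. Take the Segre product of the maps $a_if_i+a_jf_j$ and of the coordinatewise $a_i^2$th powers on the factors of $X^m$. This is a morphism $\chi=(r_0:\dots:r_s)\colon X^m\to\bb P^s$ with $\chi^*\mathcal O(1)=R_a$, and $s$ does not depend on $a$. For every $y\in X^m$,
\begin{equation}\label{eq:chi}
\sum_ia_i^2h(W(y_i))-h(\chi(y))=\lambda\sum_{i<j}|a_if(y_i)-a_jf(y_j)|^2+\sum_ia_i^2h_E(y_i)+O\Big(\sum_ia_i^2\Big).
\end{equation}
In particular $h(\chi(y))\ll\sum a_i^2h_X(y_i)$.

\emph{Step 2: many sections.} Let $t_i=p(\xi_i)$ and $Y=\prod Y_{t_i}$. The divisor $\lambda M_a+E_a-\frac12(H_0)_a$ is big on $X^m$. So a multiple has a nonzero section on the generic fibre of $X^m\to T^m$, and by semicontinuity also on $Y$. Hence
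\[
\on{vol}\big((H_a-R_a)|_Y\big)\ \ge\ \on{vol}\big(\tfrac12(H_0)_a|_Y\big)\ \gg\ \prod a_i^{2d}.
\]

\emph{Step 3: a small section.} Let $b$ be a large integer, depending on $\xi$ and $a$, and put $e_i=ba_i^2$. Choose a basis of $H^0(Y,bH_a)$ consisting of monomials in the coordinates $W$. It has $N\ll\prod e_i^d$ elements. Let $\mathcal S\subseteq\Qb^{(s+1)N}$ be the space of tuples $(G_0,\dots,G_s)$ of such sections with
\[
G_\mu r_{\mu'}^b=G_{\mu'}r_\mu^b\quad\text{for all }\mu,\mu'.
\]
These are exactly the tuples $G_\mu=Gr_\mu^b$ with $G\in H^0(Y,b(H_a-R_a))$. Thus $\dim\mathcal S\gg N$ by Step 2. Moreover $\mathcal S$ is defined over a number field independent of $b$.

The points $y\in Y$ whose $z$-coordinates are roots of unity are dense, so evaluation at these points gives linear equations defining $\mathcal S$. By \eqref{eq:roots} these points satisfy $h_X(y_i)\ll h_T(t_i)$. Each equation therefore has height $\ll b\alpha$. At most $(s+1)N$ equations are needed, and $\log N\ll b\alpha$. So the subspace $\mathcal S$ has height $h(\mathcal S)\ll Nb\alpha$.

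By Siegel's lemma \cite{BV}, $\mathcal S$ contains a nonzero vector of height at most $h(\mathcal S)/\dim\mathcal S$ plus a constant depending only on the field. For large $b$ we obtain a nonzero tuple $(G_\mu)$ of height $\ll b\alpha$.

\emph{Step 4: its leading coefficient.} Trivialise the line bundles near $\xi$ and expand $G$ in the local coordinates $w$ of the $m$ factors. Choose a nonzero term $w^\kappa$ for which $\iota'=\sum|\kappa_i|/e_i$ is minimal. Dehomogenise the $G_\mu$ with respect to $W_0$ in each factor. By minimality, their coefficients of $w^\kappa$ form a nonzero multiple of the vector $(r_\mu(\xi)^b)_\mu$. Bounding these coefficients at each place by Lemma \ref{lem:eisenstein} gives
\[
b\,h(\chi(\xi))\le\sum_ie_ih(W(\xi_i))+O(b\alpha)+O\Big(\sum_i|\kappa_i|h_X(\xi_i)\Big).
\]
The last sum is at most $b\iota'\gamma$. With \eqref{eq:chi} this proves the required inequality, with $\iota'$ in place of $\iota$.

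\emph{Step 5: the norm.} The map $z\colon Y\to(\bb P^d)^m$ is finite, and its degree $\delta_0$ does not depend on $\xi$. Let $F$ be the norm of a nonzero $G_\mu$, and put $\ell=\delta_0b$. At a point whose coordinates have $v$-adic absolute value one, $F$ is a product of $\delta_0$ values of $G_\mu$, and these are bounded using \eqref{eq:roots}. The supremum over such points bounds the coefficients of $F$. Hence $h(F)\ll b\alpha$. Finally $z^*F$ is divisible by $G$, so $\iota\ge\iota'/\delta_0$.
\end{proof}

\subsection{The product theorem}

We use the following form of Faltings' product theorem \cite[\S3]{Fal91}; see \cite{Eve} for explicit constants.

\begin{theorem}\label{thm:product}
Given $m$, $d$ and $\iota_0>0$ there is $\Lambda$ with the following property. Let $F\ne0$ be a form on $(\bb P^d)^m$ of multidegree $(\ell_i)$ with $\ell_i\ge\Lambda\ell_{i+1}$, and of index at least $\iota_0$ at $(z_1,\dots,z_m)$. Then some $z_i$ lies on a proper subvariety of $\bb P^d$ of degree at most $\Lambda$ and height at most $\Lambda(\ell_1+\dots+\ell_m+h(F))/\ell_i$.
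\end{theorem}

By specialising its Chow form and enlarging $\Lambda$, we may take the subvariety to be a hypersurface, with the height of its equation bounded in the same way.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
For a large integer $N$, choose indices $N\le k_1<\dots<k_m$ with $\eta_{k_{i+1}}\ge N\eta_{k_i}$. Put
\[
\xi_i=x_{k_i},\qquad\rho=N\sqrt{\eta_{k_m}},\qquad a_i=\lceil\rho/\sqrt{\eta_{k_i}}\,\rceil.
\]
As $N\to\infty$ we have $a_i^2\eta_{k_i}\sim\rho^2$. Hence $\gamma\sim\rho^2$, and $\alpha=o(\rho^2)$ because the fibration is slow. By Setup \ref{setup:proof}(1), $|a_if(\xi_i)-a_jf(\xi_j)|=o(\rho)$. Proposition \ref{prop:aux} and Setup \ref{setup:proof}(2) now give
\[
-m+o(1)\ge-C\iota(1+o(1)).
\]
So $\iota\ge1/C$ for large $N$. Since $a_i/a_{i+1}\to\infty$, Theorem \ref{thm:product} applies. It places some $z(x_{k_i})$ on a hypersurface of bounded degree and of height $\ll\alpha/a_i^2=o(\eta_{k_i})$. Letting $N\to\infty$ contradicts Lemma \ref{lem:minimal}.
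\end{proof}

\section{Heights on covers of abelian varieties}\label{sec:cover}

\begin{theorem}\label{thm:cover}
Let $X$ be smooth and projective, and let $f\colon X\to B$ be surjective and generically finite. If $\Delta$ is a $\bb Q$-divisor with $f_*\Delta$ numerically trivial, then $h_\Delta$ is negligible.
\end{theorem}

It suffices to show that $\Delta+f^*H_B$ is $f$-positive for every integral such $\Delta$. Indeed, Theorem \ref{thm:criterion} can then be applied with $\Delta$ replaced by arbitrarily large positive and negative multiples.

Write $\Delta=D-D'$ with $D$ and $D'$ very ample. Put $\delta=\deg f$, $n=\dim B\ge1$ and $\nu=mn$. On $V_i=X^i\times B^{m-i}$ consider
\[
G_i=\lambda M_a+(H_B)_a+\sum_{j\le i}a_j^2\Delta^{(j)},\qquad
Q_i=\lambda M_a+(H_B)_a+\sum_{j\le i}a_j^2D^{(j)},
\]
where the first two terms are pulled back from $B^m$. Then $Q_i$ is nef and $Q_i-G_i$ is effective. Set $v_i=\delta^{-i}\on{vol}(G_i)$. We want $v_m>0$, and we introduce the copies of $\Delta$ one at a time. Translations of $B$ make the first-order loss of volume vanish.

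\begin{lemma}\label{lem:step}
If $v_{i-1}>0$, then
\[
v_i\ge v_{i-1}-\nu(\nu-1)\,\delta^{-m}a_i^4\;Q_m^{\nu-2}\cdot D^{(i)}\cdot D'^{(i)}.
\]
\end{lemma}
\begin{proof}
By Fujita approximation \cite[11.4.4]{Laz} there are a smooth modification $\mu\colon V\to V_{i-1}$ and an ample $\bb Q$-divisor $P$ on $V$ such that $\mu^*G_{i-1}-P$ is pseudo-effective and $P^\nu$ is as close as we wish to $\on{vol}(G_{i-1})$. Let $C\subseteq V$ be a smooth complete intersection curve representing a multiple of $P^{\nu-1}$.

The map $f$ is finite and flat over an open $B^\circ$ whose complement has codimension at least two. Compose $\mu$ with a general translation of the $i$th factor $B$ of $V_{i-1}$. This does not change the numerical class of $\mu^*G_{i-1}$, and afterwards the $i$th projection maps $C$ into $B^\circ$.

Let $V'$ be the component of $V\times_BX$ dominating $V$. It maps birationally to $V_i$, and it is finite and flat over a neighbourhood of $C$. The degree of $\Delta$ on $C\times_BX$ equals the degree on $C$ of its norm $f_*\Delta$, which is zero. So, writing $S=a_i^2D^{(i)}$ and $S'=a_i^2D'^{(i)}$, we have $P^{\nu-1}S=P^{\nu-1}S'$ on $V'$. Siu's inequality on $V'$ gives
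\begin{align*}
\on{vol}(G_i)&\ge(P+S)^\nu-\nu(P+S)^{\nu-1}S'\\
&\ge P^\nu+\nu P^{\nu-1}(S-S')-\nu(\nu-1)(P+S)^{\nu-2}SS'.
\end{align*}
The middle term is zero, and the first is $\delta$ times the number $P^\nu$ computed on $V$. Since $Q_i-(P+S)$ is pseudo-effective and all the factors are nef, the last product is at most $Q_i^{\nu-2}SS'$. This in turn is at most $\delta^{i-m}Q_m^{\nu-2}SS'$, computed on $X^m$. Now divide by $\delta^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
It is enough to choose $m$ and $\lambda$ so that $v_0=G_0^\nu$ exceeds the sum of the $m$ error terms in Lemma \ref{lem:step}, for all $a$. By Lemma \ref{lem:homog} we may take $a=\mathbf 1$. For $n=1$ the error terms vanish, so assume $n\ge2$.

The class $M_{\mathbf 1}$ comes from an ample class on the quotient of $B^m$ by the diagonal. Hence $M_{\mathbf 1}^{\nu-n+1}=0$, and $M_{\mathbf 1}^{\nu-n}=c\,[\mathrm{diag}]$ for some $c>0$. Both sides of the desired inequality are therefore polynomials in $\lambda$ of degree at most $\nu-n$. The coefficient of $\lambda^{\nu-n}$ in $v_0$ is
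\[
c\binom\nu n\,m^nH_B^n.
\]
Its coefficient in the $i$th error term is
\[
c\binom\nu n\,n(n-1)\,\delta^{-m}\Big(\sum_j(f^*H_B+D)^{(j)}\Big)^{n-2}\cdot D^{(i)}\cdot D'^{(i)}\cdot[\mathrm{diag}],
\]
where $[\mathrm{diag}]$ is pulled back to $X^m$. Expand the power into $m^{n-2}$ terms. Each involves $r<n$ factors of $X^m$. By the projection formula, $\delta^{-m}$ times such a term equals $\delta^{-r}$ times the corresponding intersection number on $X^r$. It is therefore bounded independently of $m$.

Summing over $i$ gives $c\binom\nu nO(m^{n-1})$. So we may choose first $m$ large and then $\lambda$ large.
\end{proof}

\section{N\'eron models and the limit formula}\label{sec:neron}

Let $X$, $U$, $A$ and $L$ be as in Theorem \ref{thm:main}. Let $\zeta$ be a codimension one point of $X$ outside $U$, and let $\mathcal N_\zeta$ be the N\'eron model of $A$ over $\mathcal O_{X,\zeta}$. Some power $L^r$ extends to a symmetric cubical line bundle $\mathcal L_\zeta$ on $\mathcal N_\zeta$ \cite[II.1.2]{MB}. There are finitely many $\zeta$, so one $r$ serves for all.

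\begin{definition}\label{def:theta}
For $\sigma\in A(U)$, let $\Theta(\sigma)\in\on{Pic}(X)_{\bb Q}$ be $1/r$ times the extension of $\sigma^*L^r$ determined by the $\sigma^*\mathcal L_\zeta$.
\end{definition}

The cubical structure and symmetry make $\Theta$ a quadratic form on $A(U)$. For jacobians this is, up to normalisation, the admissible extension of \cite{Hol16}.

Shrinking $U$ does not change $\Theta$. After doing so and replacing $L$ by a power, we may assume that $A\subseteq\bb P^l\times U$ with $L=\mathcal O(1)$. A section $\sigma$ then gives a rational map $\varphi_\sigma\colon X\dashrightarrow\bb P^l$, defined outside codimension two. Let $D(\sigma)\in\on{Pic}(X)$ be the pullback of $\mathcal O(1)$.

\begin{lemma}\label{lem:bounded}
The classes $D(\sigma)-\Theta(\sigma)$, for $\sigma\in A(U)$, form a finite set.
\end{lemma}
\begin{proof}
The $r$th powers of the coordinates are rational sections of $\mathcal L_\zeta$ which generate it on the generic fibre. Let $\varpi$ be a uniformiser at $\zeta$. As $\mathcal N_\zeta$ is of finite type, the sheaf they generate lies between $\varpi^c\mathcal L_\zeta$ and $\varpi^{-c}\mathcal L_\zeta$ for some $c$. So $r(D(\sigma)-\Theta(\sigma))$ is represented by an integral boundary divisor with bounded coefficients.
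\end{proof}

We also use the estimate of Silverman and Tate (\cite[Theorem A]{Sil83}, \cite[Theorem A.1]{DGH}): for all $x\in U$ and $P\in A_x\subseteq\bb P^l$,
\begin{equation}\label{eq:ST}
|\hh_L(P)-h(P)|\le Ch_X(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $c_N=f_*D(N\sigma)/\deg f$. By Lemma \ref{lem:bounded}, the classes $c_N-N^2[\sigma]$ form a finite set. Resolve $\varphi_{N\sigma}$, and apply Theorem \ref{thm:cover} to $\varphi_{N\sigma}^*\mathcal O(1)-f^*c_N$ on the resolution. We find that
\[
u_N(x)=h(\varphi_{N\sigma}(x))-\hh_{c_N}(f(x))
\]
is negligible. By \eqref{eq:ST},
\[
N^2\,\big|\hh_L(\sigma(x))-\hh_{[\sigma]}(f(x))\big|\le|u_N(x)|+C'h_X(x),
\]
with $C'$ independent of $N$. Given $\epsilon$, choose $N$ with $(C'+1)/N^2<\epsilon$.
\end{proof}

A second application of Theorem \ref{thm:cover} shows that the height jump $\hh_L(\sigma(x))-h_{\Theta(\sigma)}(x)$ is negligible too.

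We recall the Lang--N\'eron theorem \cite[Theorem 9.15]{Con}. Let $F$ be the function field of a polarised normal projective variety over an algebraically closed field $k$. For an abelian variety $A/F$, the canonical height is positive definite on $(A(F)/\on{Tr}_{F/k}A(k))\otimes\bb R$.

\begin{corollary}\label{cor:inj}
In the situation of Theorem \ref{thm:main}, let $\Lambda\subseteq A(U)$ be finitely generated. Suppose that $[\sigma]$ is ample for every nonzero $\sigma\in\Lambda\otimes\bb R$. Then $\Lambda\to A_x$ is injective for all $x\in U\cap X_\Gamma$ outside a proper closed subset and a set of bounded height. The hypothesis holds if $B$ has Picard number one and the generic fibre of $A$ has trivial trace.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to a basis of $\Lambda$ modulo torsion and to its pairwise sums. The formula then holds uniformly on the unit sphere of $\Lambda\otimes\bb R$. On that sphere $\hh_{[\sigma]}\ge c|\cdot|^2$ for some $c>0$, by compactness. So the specialised height is positive definite at the stated points. Torsion specialises injectively in characteristic zero. The last assertion follows from Lang--N\'eron, since $[\sigma]\cdot H_B^{n-1}$ is a positive multiple of the canonical height over $\Qb(X)$.
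\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
We use induction on $\dim U$, the case of a point being clear. The induction allows us to shrink $U$ and to assume that $\Sigma$ is dense. By Mordell--Lang we may then assume that $f$ is dominant. Take $U$ smooth, with smooth compactification $X$; the map $f$ extends to $X$.

The class $[\sigma]=\lim c_N/N^2$ is nef and rational. It is therefore the pullback of an ample class on $B/B_0$, for some abelian subvariety $B_0$.

Suppose $B_0=0$. Theorem \ref{thm:main} gives $\hh_L(\sigma(x))\ge c|f(x)|^2-C'$, with $c>0$, for $x\in\Sigma$ in a dense open. By Northcott's theorem only finitely many such $x$ have $\hh_L(\sigma(x))\le C$. This proves (1) and (2).

Suppose $B_0\ne0$. Let $k_0$ be the algebraic closure of $\Qb(B/B_0)$ in $\Qb(X)$, and let $k$ be an algebraic closure of $k_0$. Then $F=\Qb(X)\otimes_{k_0}k$ is the function field over $k$ of a finite cover of a translate of $B_0$, which we polarise by $H_B$. The Weil height of $N\sigma\in\bb P^l(F)$ is a fixed multiple of $c_N\cdot H_B^{\dim B_0-1}\cdot B_0$, and this is bounded in $N$. So $\sigma$ has canonical height zero over $F$.

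By Lang--N\'eron, $r\sigma=j(\sigma_0)$ for some $r\ge1$ and $\sigma_0\in A_0(k)$, where $j\colon(A_0)_F\to A_F$ is the trace. The kernel of $j$ is finite, and $j^*L^2$ comes from a symmetric ample bundle $L_0$ on $A_0$.

Spread $(A_0,L_0,\sigma_0)$ out over a variety $S$ that is quasi-finite over $B/B_0$. After shrinking, $j$ is defined over a finite cover $U'\to U$ with a map $U'\to S$. Given $x\in\Sigma$, lift it to $U'$ and let $s\in S$ be the image. Then $s$ has bounded degree and lies above the image of $\Gamma$, and
\[
r\sigma(x)=j(\sigma_0(s)),\qquad 2r^2\,\hh_L(\sigma(x))=\hh_{L_0}(\sigma_0(s)).
\]
Since $\dim S<\dim U$, induction gives (1) and (2).

By (1) and (2), for small $\epsilon$ the points with $\hh_L(\sigma(x))\le\epsilon$ lie in $\sigma^{-1}A[N]$ for one $N$. This is a proper closed subset when $\sigma$ has infinite order.
\end{proof}

\section{Torsion points on subvarieties}\label{sec:MM}

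In this section $f\colon U\to B$ is \'etale, and $Z\subseteq A$ is a closed subvariety dominating $U$. We also write $f$ for the composite $Z\to B$.

Recall the Betti form $\beta$ on $A(\bb C)$ \cite[\S2]{DGH}. It is a smooth semipositive $(1,1)$-form, positive on fibres, with $[N]^*\beta=N^2\beta$. Its kernel consists of the \emph{horizontal} vectors, those along which the real coordinates with respect to the period lattice are constant.

At a point $z\in Z(\bb C)$ where $Z\to U$ is smooth, the horizontal vectors tangent to $Z$ inject into $\on{Lie}B$. Let $\mathfrak w_z$ be their image, and set $\mathfrak w=\bigcap_z\mathfrak w_z$.

\begin{proposition}\label{prop:ineq}
If $\mathfrak w=0$, there are $c>0$, a constant $C$ and a dense open $Z^\circ\subseteq Z$ such that $\hh_L(z)\ge c|f(z)|^2-C$ for all $z\in Z^\circ\cap Z_\Gamma$.
\end{proposition}
\begin{proof}
We may assume that $n=\dim Z$ is positive. Replacing $L$ by a power and twisting by a bundle on $U$, embed $A$ in $\bb P^l\times\bb P^r$, the second factor containing $U$. Let $X$ be a smooth projective model of $Z$, with a very ample $H_0$ and $h_X=h_{H_0}$. Let $X_N\to X$ resolve the map $z\mapsto Nz\in\bb P^l\times\bb P^r$. Let $E_N$ be the pullback of $\mathcal O(1,1)$, with the pulled-back height.

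By \eqref{eq:ST}, on a dense open independent of $N$,
\begin{equation}\label{eq:EN}
|h_{E_N}-N^2\hh_L|\le C_0h_X,\qquad\text{and so}\qquad h_{E_N}\le C_1N^2h_X.
\end{equation}
Thus $C_1N^2H_0-E_N$ has non-negative degree on every curve meeting that open.

Choose $m\ge2$ and points $z_1,\dots,z_m$ with $\bigcap\mathfrak w_{z_i}=0$. Put $\nu=mn$, and consider the nef class $P=N^2M_{\mathbf 1}+(E_N)_{\mathbf 1}$ on $X_N^m$. A product of $\nu-1$ nef classes is a limit of multiples of curves through a general point. So the previous paragraph gives
\[
P^{\nu-1}\cdot(H_0)_{\mathbf 1}\le N^{2\nu-2}\big(M_{\mathbf 1}+C_1(H_0)_{\mathbf 1}\big)^{\nu-1}\cdot(H_0)_{\mathbf 1}\ll N^{2\nu-2}.
\]

Let $\omega_M$ be the semipositive form representing $M_{\mathbf 1}$ that comes from a flat metric on $B$. A null vector of $\omega_M+\sum\beta^{(i)}$ at $(z_1,\dots,z_m)$ is a tuple of horizontal vectors having the same image in $\on{Lie}B$. It is therefore zero, and the form is positive definite near this point of $Z^m$.

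Over a compact subset of $U(\bb C)$, the Fubini--Study form $\omega$ dominates $c'\beta$ for some $c'>0$. Hence $[N]^*\omega\ge c'N^2\beta$ there. Integrating over a fixed neighbourhood of $(z_1,\dots,z_m)$ gives $P^\nu\gg N^{2\nu}$.

Fix an integer $q\ge C_0+2$. For large $N$ we have $P^\nu>\nu q\,P^{\nu-1}(H_0)_{\mathbf 1}$. By Lemma \ref{lem:homog} and Siu's inequality, $E_N-qH_0$ is $f$-positive. Theorem \ref{thm:criterion} gives $h_{E_N}\ge(q-1)h_X-C$ at the points above $\Gamma$ in a dense open. With \eqref{eq:EN} we obtain $N^2\hh_L\ge h_X-C$ there.
\end{proof}

\begin{lemma}\label{lem:descent}
Suppose that $A$ has a level three structure and that $Z\to U$ is flat. Suppose that each fibre $Z_x$ is integral with finite stabiliser, and that $Z_x-Z_x$ generates $A_x$. If $\mathfrak w\ne0$, there is a nonzero abelian subvariety $B_0\subseteq B$ such that, over a dense open of $U$, the pair $(A,Z)$ is pulled back from a variety quasi-finite over $B/B_0$.
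\end{lemma}
\begin{proof}
Take $0\ne w\in\mathfrak w$, viewed as a vector field on $U(\bb C)$. Locally write $A_x=\bb C^g/(\mathbf d\bb Z^g+\tau(x)\bb Z^g)$, with $\mathbf d$ the constant diagonal matrix of the polarisation type. Put $\tau'=\partial_w\tau$. The horizontal lift of $w$ at $\zeta\in\bb C^g$ is
\[
\Big(w,\ \tau'(\on{Im}\tau)^{-1}\,\frac{\zeta-\bar\zeta}{2i}\Big),
\]
and it is tangent to $Z$ wherever $Z\to U$ is smooth.

Fix $x$ and a local parametrisation $\zeta(y)$ of the smooth locus of $Z_x$. In the equations expressing tangency at $\zeta(y)$, replace $\overline{\zeta(y)}$ by $\overline{\zeta(y')}$. The resulting functions are holomorphic in $(y,\bar y')$ and vanish for $y'=y$, so they vanish identically. Subtracting their values at $y'$ and $y''$, we find
\[
\tau'(\on{Im}\tau)^{-1}\,\overline{\big(\zeta(y')-\zeta(y'')\big)}\in T_{\zeta(y)}Z_x\qquad\text{for all }y,y',y''.
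\]
The differences $\zeta(y')-\zeta(y'')$ span $\bb C^g$. Otherwise a nonzero invariant $1$-form would vanish on $Z_x$, and hence on the group generated by $Z_x-Z_x$. So every vector in the image of $\tau'$ is everywhere tangent to $Z_x$. As the stabiliser is finite, $\tau'=0$.

The horizontal lift is now $(w,0)$, and its flow preserves both the lattice and $Z$. Let $u$ be the classifying map from $U$ to the relative Hilbert scheme of the universal polarised abelian scheme with level three structure. We have shown that $du(w)=0$.

Let $B_0$ be the Zariski closure of $\exp(\bb Cw)$. It is an abelian subvariety, so it is defined over $\Qb$. Let $\varphi\in\Qb(U)$ be pulled back along $u$. Then $w$ kills $\varphi$, and hence kills the coefficients of its minimal polynomial over $\Qb(B)$. These coefficients are therefore invariant under $B_0$. So $u$ factors rationally through a variety whose function field is the algebraic closure of $\Qb(B/B_0)$ in $\Qb(U)$.
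\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MM}]
We use induction on $\dim U$. For a point the statement is Raynaud's theorem \cite{Ray}. We may shrink $U$. We may also replace it by a finite cover, replacing $Z$ by a component in which the torsion points are still dense, and enlarging $D$. So we may assume that the generic fibre of $Z$ is geometrically integral. By Mordell--Lang we may assume that $f$ is dominant, and then that it is \'etale.

Dividing by the identity component of the stabiliser of $Z$, we may assume that the stabiliser is finite. Let $A_1$ be the abelian subscheme generated by $Z-Z$. The image of $Z$ in $A/A_1$ is a section taking torsion values on a dense subset of $\Sigma$. By Theorem \ref{thm:sections}(1) it is a torsion section. After a further cover and a torsion translation we may therefore assume that $A=A_1$, and that the hypotheses of Lemma \ref{lem:descent} on $(A,Z)$ hold.

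We must show that $A=0$. If not, the generic fibre of $Z$ has positive dimension and finite stabiliser, so it is not a translate of an abelian subvariety.

Suppose $\mathfrak w=0$. By Proposition \ref{prop:ineq} and Northcott's theorem, the torsion points of $Z^\circ$ above $\Sigma$ lie in finitely many fibres. This contradicts their density.

Suppose $\mathfrak w\ne0$. Lemma \ref{lem:descent} descends $(A,Z)$ to a base of smaller dimension. The points of $\Sigma$ map to points of bounded degree above the image of $\Gamma$, and the torsion points remain dense. This contradicts the induction hypothesis.
\end{proof}

\section{Two worked examples}\label{sec:ex}

Let $E/K$ be an elliptic curve with Weierstrass coordinate $x$. Let $\hh$ be its canonical height for the divisor $(O)$, so that $h(x(P))=2\hh(P)+O(1)$.

First let $X$ be a smooth model of the double cover of $B=E^2$ given by
\[
u^2-x(P)u+x(Q)=0,
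\]
chosen so that $u\colon X\to\bb P^1$ is a morphism. The divisor $f_*u^*\mathcal O(1)$ has the class of $2(O\times E)+2(E\times O)$. By Theorem \ref{thm:cover}, for $(P,Q)\in E(K)^2$, \emph{each} root $u$ has height $\hh(P)+\hh(Q)$ up to a negligible function. Now pull back along $u$ a section of geometric canonical height $c$ of an abelian scheme over an open of $\bb P^1$. Its N\'eron--Tate height is $c(\hh(P)+\hh(Q))$, again up to a negligible function.

Both restrictions in our statements are needed here. Over all algebraic points, the heights of the two roots can be chosen independently. On the curves $P=\pm Q$, the sum of their heights is only half the predicted value.

Next, for $(P_1,P_2,P_3)$ in a suitable open of $E^3$, consider the genus two curve
\[
y^2=t^5+x(P_1)t^3+x(P_2)t^2+x(P_3)t+1
\]
and the divisor class $\sigma=(0,1)-\infty$. The base has dimension three, so this section is degenerate in the sense of \cite{DGH}. Theorem \ref{thm:sections} gives one integer $N$ such that, whenever the $P_i$ lie in $E(K)$ and $\sigma$ is torsion, $N\sigma=0$.

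\section{Relation to double ramification loci}\label{sec:DR}

For integers with $\sum a_i=k(2g-2)$, the double ramification locus in $\mathcal M_{g,n}$ is where the section $\sum a_ip_i-k\omega$ of the universal jacobian vanishes. Theorem \ref{thm:sections} applies to the pullback of this section along any map $U\to\mathcal M_{g,n}$. Theorem \ref{thm:MM} lets us also vary the markings over all algebraic points of the curve.

\begin{corollary}\label{cor:DR}
Let $U$ and $\Sigma$ be as in Setup \ref{setup:sigma}, and let $C/U$ be a smooth proper curve of genus $g\ge2$. There is an integer $N\ge1$ such that, for all $x\in\Sigma$ and all $p,q\in C_x(\Qb)$:
\begin{enumerate}
\item if $(2g-2)p-\omega$ is torsion, then it is killed by $N$;
\item if $C_x$ is not hyperelliptic and $p-q$ is torsion, then it is killed by $N$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (2), first restrict to the open subset of $U$ where the curve is not hyperelliptic. Let $Z$ be the image of $C$, respectively of $C\times_UC$, in the jacobian.

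No fibre of $Z$ contains a translate of a nonzero abelian subvariety. In case (1) the fibre is a curve generating the jacobian. In case (2) the difference map is injective off the diagonal, so such a translate would admit a non-constant rational map to $C_x$, which is impossible.

Take the Zariski closure of the torsion points of $Z$ above $\Sigma$. Apply Theorem \ref{thm:MM} to each of its finitely many components, over the image of that component in $U$. By the previous paragraph, each geometric generic fibre is a finite set of torsion points. So each component is killed by some positive integer.
\end{proof}

\end{document}
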